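\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumptions}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathscr E}
\newcommand{\Id}{\mathbf I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\DKL}{D_{\mathrm{KL}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

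\title{Gaussian approximations for transition paths\\ with indefinite drift matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu, Stuart and Weber approximated the law of a Brownian dynamics bridge by a Gaussian measure with mean $m$ and Ornstein--Uhlenbeck drift matrix $A$. They found the low temperature $\Gamma$-limit of the Kullback--Leibler divergence when $A$ is uniformly positive definite and is penalized by $\eps^\gamma\|A\|_{H^1}^2$ with $\gamma<\frac12$. They conjectured that positivity can be dropped.

We determine the $\Gamma$-limit with no sign condition, in every dimension, for every $\gamma>0$ and also without the penalty. The conjecture is false. Under strong convergence of $A$, the conjectured formula holds when the number of negative eigenvalues of $A(t)$ is nondecreasing in $t$, and the limit is infinite otherwise. In dimension one the same is true under weak convergence. In higher dimensions the weak limit is a relaxed functional, given by convex envelopes for $\gamma<2$ and by two different periodic cell problems for $\gamma=2$ and $\gamma>2$. For positive drifts, the original theorem holds for all $\gamma<2$, and this range is optimal.
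\end{abstract}

\noindent\textbf{Key words.} Transition path, Kullback--Leibler approximation, $\Gamma$-convergence, Riccati equation, relaxation.

\noindent\textbf{AMS subject classifications.} 49J45, 60G15, 28C20.

\section{Introduction}
A standard model of a chemical reaction is the overdamped Langevin equation
\begin{equation}\label{sde}
dx=-\nabla V(x)\,dt+\sqrt{2\eps}\,dW,
\end{equation}
conditioned to travel between two critical points $x_\pm$ of $V:\R^d\to\R$ in a given time $T$. One wants a short description of its typical paths at small temperature $\eps$. The Freidlin--Wentzell action \cite{FW} and the Onsager--Machlup functional each select a single path. On the time scale $T=\eps^{-1}$ both have a defect. The first is indifferent to time spent at a saddle, and the $\Gamma$-limit of the second, found by Pinski, Stuart and Theil \cite{PST}, can even reward it.

Building on \cite{PSSW}, Lu, Stuart and Weber \cite{LSW} proposed to look instead for the closest Gaussian measure in Kullback--Leibler divergence. After rescaling time to $[0,1]$, their Gaussians consist of a mean $m$ and an Ornstein--Uhlenbeck bridge with drift $-\eps^{-1}A(t)z$, where $A(t)$ is a symmetric matrix. Their functional $F_\eps(m,A)$ is the rescaled divergence plus the penalty $\eps^\gamma\|A\|^2_{H^1}$. Their main result \cite[Theorem 4.6]{LSW} is that $F_\eps$ $\Gamma$-converges to
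\begin{equation}\label{conj}
E(m)+\int_0^1 g\big(D^2V(m(t)),A(t)\big)\,dt,\qquad g(H,A)=\tfrac14(H-|A|)^2:|A|^{-1},
\end{equation}
where $E$ is the cost of the jumps of $m$. It requires that $\gamma<\frac12$ and that all drifts satisfy $A\ge a\Id$ for a fixed $a>0$. The second condition excludes the linearized dynamics at any saddle. In \cite[Remark 4.9]{LSW} it is conjectured that \eqref{conj} remains the limit without any positivity assumption. Related Gaussian approximations have been studied in finite dimensions \cite{LSW2} and on bounded time intervals \cite{SS}, but we know of no later progress on this theorem or on the conjecture.

We remove both restrictions and identify the limit in all cases (Theorem \ref{main}). Two effects appear that \eqref{conj} does not see.

The first is an arrow of time. Let $d=1$, and let $A$ be negative and afterwards positive. Fluctuations grow exponentially and then contract, so pinning the endpoint does not restrain them, and the cost is infinite. The opposite order is harmless. In general the \emph{index} of $A$, its number of negative eigenvalues, can only increase with time. We prove this by exhibiting a quantity that is exactly monotone at every $\eps>0$ and converges to the index.

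The second is relaxation. For $d\ge2$ an indefinite drift can rotate slowly at no cost, which convexifies $g$ within each index class. If $\gamma\ge2$, the drift can also oscillate on the time scale $\eps$. Noncommuting symmetric drifts then generate rotations, and a cell problem results. This shows that $\gamma=2$ is the true threshold for the theorem of \cite{LSW} (Corollary \ref{positive}).

We do not use the Green's function expansion of \cite{LSW}. Our starting point is a pair of Riccati equations of the kind used for Gaussian Schr\"odinger bridges by Chen, Georgiou and Pavon \cite{CGP1}, together with the splitting of relative entropy into kinetic energy and Fisher information \cite{CGP2}. The lower bound uses the Modica--Mortola inequality \cite{MM} and the blow-up method of Fonseca and M\"uller \cite{FM}. The index constraint is akin to the relation between Fredholm index and spectral flow \cite{RS}. That positive definite matrices generate $GL^+(d)$ goes back to Ballantine \cite{B}, and the resulting holonomy of Gaussian transport is studied by Abdelgalil and Georgiou \cite{AG}.

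Section \ref{setup} fixes the assumptions and notation. Section \ref{kl} expresses the divergence through the Riccati pair. The results are stated in Section \ref{limit}, discussed in Section \ref{concl} and proved in Section \ref{proofs}. Two appendices treat a controllability lemma and the cell problem.

\section{Set-up and Notation}\label{setup}
\subsection{Set-up}
We write $U=|\nabla V|^2$ and assume the following throughout.
\begin{ass}\label{ass}\leavevmode
\begin{itemize}
\item[(A-1)] $V\in C^2(\R^d)$. The set $\EE$ of its critical points is finite and contains $x_\pm$, and $H_y:=D^2V(y)$ is invertible for every $y\in\EE$.
\item[(A-2)] $\liminf_{|x|\to\infty}U(x)>0$.
\item[(A-3)] $\Delta V\le C(1+U)$, and $U(x)+|\Delta V(x)|\le Ce^{C|x|^\alpha}$ for some $\alpha<2$.
\end{itemize}
\end{ass}
These follow from the assumptions of \cite{LSW}, whose growth bound is used there uniformly in small $\eps$. We need neither $C^5$ regularity, nor bounds on higher derivatives, nor monotonicity of $|\nabla V|$.

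Let $\mu_0$ be the law of the bridge of $\sqrt2W$ from $x_-$ to $x_+$ on $[0,1]$, and let $\bar\mu_0$ be the bridge from $0$ to $0$. The rescaled bridge of \eqref{sde} with $T=\eps^{-1}$ has the law $\mu_\eps$ given by
\[
\frac{d\mu_\eps}{d\mu_0}(x)\propto\exp\Big(-\frac1\eps\int_0^1\Big(\frac{U}{4\eps}-\frac{\Delta V}2\Big)(x(t))\,dt\Big).
\]

\subsection{Notation}
Let $\cS$ be the space of symmetric $d\times d$ matrices, with $A:B=\Tr(AB)$ and $\|A\|^2=A:A$. We write $|A|=(A^2)^{1/2}$ and $A_\pm=\frac12(|A|\pm A)$. The open connected set of invertible matrices of index $k$ is $\cO_k$, and $\Pi_k$ is the projection on the first $k$ coordinates. For invertible $A$,
\[
g(H,A)=\tfrac14\Tr\big(|A|+H^2|A|^{-1}\big)-\tfrac12\Tr H,
\]
and $g=\infty$ for singular $A$. Averages over a period are written $\av{\cdot}$. Constants $c,C>0$ may change from line to line and do not depend on $\eps$.

We put $\cX=L^1(0,1;\R^d)\times L^1(0,1;\cS)$, and $\cX_a$ is the subset on which $A\ge a\Id$ almost everywhere.

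\section{Kullback--Leibler Minimization}\label{kl}
\subsection{Variational Problem}
For $A\in H^1(0,1;\cS)$, let $z$ solve $dz=-\eps^{-1}Az\,dt+\sqrt2\,dW$ with $z(0)=0$, conditioned on $z(1)=0$. By \cite[Lemma 3.1]{LSW}, its law $\bar\nu_\eps$ satisfies
\begin{equation}\label{dens}
\frac{d\bar\nu_\eps}{d\bar\mu_0}(z)\propto\exp\Big(-\frac1{4\eps^2}\int_0^1z^T(A^2-\eps A')z\,dt\Big).
\end{equation}
Let $\gamma\in(0,\infty]$, where $\eps^\infty=0$ means that there is no penalty. For $m\in H^1$ with $m(0)=x_-$ and $m(1)=x_+$, set
\begin{equation}\label{Feps}
F_\eps(m,A)=\frac\eps4\int_0^1|m'|^2dt+\int_0^1\E\Big(\frac U{4\eps}-\frac{\Delta V}2\Big)(m+z)\,dt+\eps\DKL(\bar\nu_\eps\|\bar\mu_0)+\eps^\gamma\|A\|_{H^1}^2 .
\end{equation}
Elsewhere on $\cX$ we put $F_\eps=\infty$. By the Cameron--Martin formula, the first three terms equal $\eps\DKL(\mathrm{law}(m+z)\|\mu_\eps)$ up to a constant independent of $(m,A)$. This is the functional of \cite{LSW}.

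\subsection{Parametrization by Riccati Pairs}
A \emph{pair} for $A$ on an interval is a solution of
\begin{equation}\label{ric}
\eps X'=AX+XA-X^2,\qquad \eps Y'=AY+YA+Y^2
\end{equation}
with $X,Y\ge0$ and $X+Y>0$. The system is invariant under the \emph{time reversal} $(A,X,Y)(t)\mapsto(-A,Y,X)(1-t)$. To a pair we attach
\[
K=\tfrac12(X+Y),\qquad \Sigma=K^{-1},\qquad J=A+\tfrac12(Y-X),\qquad \theta=\tfrac12\Tr(\Sigma Y)\in[0,d],
\]
and $P=K+J=A+Y$, $Q=K-J=X-A$. We record that
\begin{equation}\label{Abound}
\|J\|^2\le\Tr K\,\Tr(J\Sigma J),\qquad \|A\|\le\|J\|+\Tr K\le2\Tr(K+J\Sigma J).
\end{equation}
Finally, let
\[
\cM_k=\{(X,Y):X,Y\ge0,\ X+Y>0,\ \rank X=d-k,\ \rank Y=k\}.
\]

\begin{lem}\label{pair}\leavevmode
\begin{itemize}
\item[(i)] Each equation in \eqref{ric} preserves the rank of a solution and the order between two solutions. A solution with $X(t_0)\ge0$ exists for $t\ge t_0$, and $X\le M\Id$ there whenever $X(t_0)\le M\Id$ and $M\ge2\sup\|A\|$. The same holds for $Y$ backwards in time.
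\item[(ii)] Every pair satisfies
\[
\eps K'=JK+KJ,\qquad \eps(\log\det K)'=2\Tr J,\qquad P^2-\eps P'=Q^2+\eps Q'=A^2-\eps A'.
\]
\item[(iii)] We have $\eps\theta'=\Tr(X(X+Y)^{-1}Y)\ge0$. The right side vanishes exactly when $(X,Y)\in\cM_k$ for some $k$, and then $\theta=k$.
\item[(iv)] Call $(A,X,Y)$, with $X,Y\ge0$ and $X+Y>0$, an \emph{equilibrium} if both right sides of \eqref{ric} vanish. The equilibria are the triples $(A,2A_+,2A_-)$ with $A$ invertible. For them $K=|A|$, $J=0$ and $\theta=\ind A$.
\end{itemize}
\end{lem}
\begin{proof}
The difference $D$ of two solutions of either equation solves a linear equation $\eps D'=ND+DN$ with $N$ symmetric. Hence $D(t)$ is congruent to $D(t_0)$. Zero is a solution, and the top eigenvalue of $X$ decreases whenever it exceeds $2\sup\|A\|$. This gives (i). Part (ii) follows by substitution.

For (iii), combine $\eps\Sigma'=-J\Sigma-\Sigma J$ with $\eps Y'=JY+YJ+\frac12(XY+YX)$. The matrix $S=\frac12\Sigma^{1/2}Y\Sigma^{1/2}$ lies between $0$ and $\Id$, and we have $\theta=\Tr S$ and $\eps\theta'=2\Tr(K(S-S^2))$. This is nonnegative, and it is zero exactly when $S$ is a projection.

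At an equilibrium $JK+KJ=0$, so $J=0$ and $P=K$. The equation for $Y$ reads $P^2=A^2$, whence $K=|A|$. The converse is immediate.
\end{proof}

Let $M(t,s)$ be the fundamental matrix of $\eps u'=-Au$. The \emph{canonical pair} on $(0,1)$ is defined by
\[
X(t)^{-1}=\frac1\eps\int_0^tM(t,s)M(t,s)^Tds,\qquad Y(t)^{-1}=\frac1\eps\int_t^1M(t,s)M(t,s)^Tds .
\]
Differentiation gives \eqref{ric}. For the unconditioned process, the density of $z(t)$ at $x$ is proportional to $e^{-x^TXx/4\eps}$. The likelihood of $z(1)=0$ given $z(t)=x$ is proportional to $e^{-x^TYx/4\eps}$. Hence, under $\bar\nu_\eps$,
\begin{equation}\label{bridge}
\E\,z(t)z(t)^T=\eps\Sigma(t),\qquad dz=-\eps^{-1}Pz\,dt+\sqrt2\,dW .
\end{equation}

\subsection{Estimates for the Kullback--Leibler Divergence}
\begin{lem}\label{entropy}
Let $A\in H^1(0,1;\cS)$.
\begin{itemize}
\item[(i)] For the canonical pair and $0<\tau\le\frac13$,
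\[
\eps\DKL(\bar\nu_\eps\|\bar\mu_0)\ge\frac14\int_\tau^{1-\tau}\Tr(K+J\Sigma J)\,dt+\frac{\eps^2}{16\tau}\Tr\big(\Sigma(\tau)+\Sigma(1-\tau)\big)-\frac{d\eps}2\log\frac1\tau .
\]
\item[(ii)] For any pair on the closed interval $[0,1]$, we have $\E\,z(t)z(t)^T\le\eps\Sigma(t)$ and
\[
\eps\DKL(\bar\nu_\eps\|\bar\mu_0)\le\frac14\int_0^1\Tr(K+J\Sigma J)\,dt+\frac\eps4\big[\log\det K\big]_0^1 .
\]
\end{itemize}
\end{lem}
\begin{proof}
(i) Put $p=\eps/(1-t)$ and $q=\eps/t$. The Brownian bridge has drift $-\eps^{-1}pz$. By \eqref{bridge} and Girsanov's theorem on $[0,1-\tau]$,
\[
4\eps\DKL(\bar\nu_\eps\|\bar\mu_0)\ge\int_\tau^{1-\tau}\Tr\big((P-p\Id)\Sigma(P-p\Id)\big)\,dt .
\]
By \eqref{dens}, the reversed path is the bridge with drift matrix $-A(1-t)$. So the same bound holds with $Q,q$ in place of $P,p$. Since $\eps p'=p^2$, $\eps q'=-q^2$ and $\eps\Tr\Sigma'=-2\Tr(J\Sigma)$, the mean of the two integrands is
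\[
\Tr(K+J\Sigma J)-d(p+q)+\tfrac\eps2\big((p-q)\Tr\Sigma\big)'.
\]
Integrate, and use $(q-p)(\tau)=(p-q)(1-\tau)\ge\eps/(2\tau)$.

(ii) Let $d\tilde z=-\eps^{-1}P\tilde z\,dt+\sqrt2\,dW$ with $\tilde z(0)\sim N(0,\eps\Sigma(0))$. Its covariance is $\eps\Sigma(t)$, because $\eps\Sigma'=2\Id-P\Sigma-\Sigma P$. By \eqref{dens} and Lemma \ref{pair}(ii), its bridge from $0$ to $0$ has law $\bar\nu_\eps$. Gaussian conditioning decreases covariances, which proves the first claim.

The entropy of $\tilde z$ relative to $\tilde z(0)+\sqrt2W$ equals $\frac1{4\eps}\int\Tr(P\Sigma P)\,dt$, and $\Tr(P\Sigma P)=\Tr(K+J\Sigma J)+\eps(\log\det K)'$. By the chain rule, this entropy is at least the mean relative entropy of the bridges. The bridges are translates of $\bar\nu_\eps$ and $\bar\mu_0$. By Cameron--Martin, translating either of these centred Gaussians can only increase their relative entropy.
\end{proof}

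\section{Low Temperature Limit}\label{limit}
\subsection{Preliminaries}
Convergence of $m$ always means convergence in the $L^1$ norm. We call convergence in $\cX$ \emph{strong} or \emph{weak} according as $A_\eps\to A$ in norm or weakly in $L^1$. Weak convergence is the notion used in \cite{LSW}. We call it \emph{weak$^*$} if $A_\eps$ is bounded in $L^1$ and converges to $A$ in distributions.

\begin{defn}
We say that $F_\eps$ $\Gamma$-converges to $F$ if both of the following hold.
\begin{itemize}
\item[(i)] $\liminf F_\eps(u_\eps)\ge F(u)$ whenever $u_\eps\to u$.
\item[(ii)] For every $u$ and $\eta>0$ there are $u_\eps\to u$ with $\limsup F_\eps(u_\eps)\le F(u)+\eta$.
\end{itemize}
The convergence is \emph{exact} if one can take $\eta=0$.
\end{defn}
Thus $\Gamma$-convergence means that the sequential lower and upper $\Gamma$-limits agree. The definition in \cite{LSW} is the exact one. The distinction matters only for weak convergence, which is not metrizable; see Remark \ref{exact}.

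Let $\Phi(x,y)$ be the infimum of $\frac12\int|\nabla V(\varphi)||\varphi'|$ over curves $\varphi$ from $x$ to $y$. On $\EE\times\EE$ this is the transition cost of \cite{LSW}. For $m\in BV(0,1;\EE)$ put
\[
E(m)=\sum_{t\in[0,1]}\Phi(m(t^-),m(t^+)),\qquad\text{where } m(0^-)=x_-,\ m(1^+)=x_+ ,
\]
and let $E=\infty$ otherwise. We abbreviate $H(t)=D^2V(m(t))$.

For an invertible $H\in\cS$ and a pair, define
\begin{equation}\label{ell}
\ell_H=\tfrac14\Tr(K+J\Sigma J+H^2\Sigma)=\tfrac12\Tr|H|+\tfrac14\Tr\big(J\Sigma J+(K-|H|)\Sigma(K-|H|)\big).
\end{equation}
At an equilibrium, $\ell_H=g(H,A)+\frac12\Tr H$.

A \emph{cell} $\omega=(A,X,Y)$ is a periodic $A\in H^1_{\rm loc}(\R;\cS)$ together with a pair of the same period for $\eps=1$. The period is arbitrary. By Lemma \ref{pair}(iii), $\theta$ is a constant integer, which we call the index of the cell. For $\kappa\in\{0,1\}$ the cost of a cell is
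\[
\cC^\kappa_H(\omega)=\av{\ell_H+\kappa\|A'\|^2}-\tfrac12\Tr H .
\]
For $\kappa=\infty$ we admit only constant cells, that is, equilibria, with cost $g(H,A)$.

Let $f_k^\kappa(H,\cdot)$ be the largest lower semicontinuous convex function on $\cS$ such that
\[
f_k^\kappa(H,\av A)\le\cC_H^\kappa(\omega)\quad\text{for all cells $\omega$ of index }k .
\]
In particular, \emph{$f_k^\infty(H,\cdot)$ is the closed convex envelope of the restriction of $g(H,\cdot)$ to $\cO_k$.} Time reversal gives $f^\kappa_{d-k}(H,A)=f_k^\kappa(H,-A)$.

\begin{prop}\label{cells}
Let $H$ be invertible.
\begin{itemize}
\item[(i)] $\Tr H_-\le f_k^0\le f_k^1\le f_k^\infty$. Moreover $f_k^\kappa(H,|H|)=\Tr H_-$ if and only if $k=0$.
\item[(ii)] The set where $f_k^\kappa(H,\cdot)$ is finite is open. It is all of $\cS$ if $0<k<d$. For $k=0$ it is $\{\Tr A>0\}$ if $\kappa<\infty$, and $\cO_0$ if $\kappa=\infty$.
\item[(iii)] $f_0^\kappa=g$ on $\cO_0$ if $\kappa=\infty$ or $d=1$.
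\item[(iv)] If $\Tr B>0$ and $B$ has a negative eigenvalue, then $f_0^0(H,\lambda B)<f_0^1(H,\lambda B)<\infty$ for large $\lambda$.
\item[(v)] If $H^2$ is not a multiple of $\Id$, there is a cell with $A>0$ at all times and $\cC^1_H(\omega)<g(H,\av A)$.
\end{itemize}
\end{prop}
The proof is in Appendix \ref{appB}.

\subsection{Main Results}
Let $\mathcal I$ be the set of nondecreasing functions $k:(0,1)\to\{0,\dots,d\}$. Define
\[
F^{\rm s}(m,A)=\begin{cases}\displaystyle E(m)+\int_0^1g(H(t),A(t))\,dt&\text{if $A(t)\in\cO_{k(t)}$ a.e. for some }k\in\mathcal I,\\ \infty&\text{otherwise,}\end{cases}
\]
\[
F^\kappa(m,A)=E(m)+\inf_{k\in\mathcal I}\int_0^1f^\kappa_{k(t)}(H(t),A(t))\,dt .
\]
Both are infinite when $E(m)=\infty$.

\begin{thm}\label{main}
Let Assumptions \ref{ass} hold and let $\gamma\in(0,\infty]$. Put
\[
\kappa=\infty\ \text{ if }\gamma<2,\qquad\kappa=1\ \text{ if }\gamma=2,\qquad\kappa=0\ \text{ if }\gamma>2 .
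\]
\begin{itemize}
\item[(a)] For strong convergence in $\cX$, $F_\eps$ $\Gamma$-converges exactly to $F^{\rm s}$.
\item[(b)] For weak and for weak$^*$ convergence in $\cX$, $F_\eps$ $\Gamma$-converges to $F^\kappa$. In the weak$^*$ case the convergence is exact.
\end{itemize}
\end{thm}

The theorem settles the conjecture of \cite{LSW} in the negative.

\begin{cor}\label{false}
For every $d$, every $\gamma$ and each of the three notions of convergence, the $\Gamma$-limit differs from \eqref{conj}. More precisely:
\begin{itemize}
\item[(i)] If $d=1$, then $F^\kappa=F^{\rm s}$ for all $\kappa$, and the convergence is always exact. The limit is \eqref{conj} if, for some $t_*\in[0,1]$, $A>0$ a.e. on $(0,t_*)$ and $A<0$ a.e. on $(t_*,1)$. It is infinite otherwise.
\item[(ii)] If $d\ge2$, then $F^\kappa(m,0)<\infty$ whenever $E(m)<\infty$, and no two of $F^0,F^1,F^\infty$ coincide.
\end{itemize}
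\end{cor}

Under the positivity constraint we obtain the optimal range of $\gamma$.

\begin{cor}\label{positive}
Let $a>0$. If $\gamma<2$ or $d=1$, the restriction of $F_\eps$ to $\cX_a$ $\Gamma$-converges exactly to \eqref{conj} for weak convergence. If $\gamma\ge2$ and $H_y^2$ is not a multiple of $\Id$ for some $y\in\EE$, this fails for all small $a$.
\end{cor}

Minimizers converge, with no constraint on the drift.

\begin{cor}\label{minima}
For every $\gamma\in(0,\infty]$,
\[
\inf F_\eps\to I_*:=\min_{y\in\EE}\big(\Phi(x_-,y)+\Tr(H_y)_-+\Phi(y,x_+)\big)=\min F^\kappa .
\]
Suppose that $F_\eps(m_\eps,A_\eps)\to I_*$. Then, along a subsequence, $m_\eps$ converges to a minimizer $m$ of $E(m)+\int\Tr H(t)_-\,dt$, and $\eps^{-1}\E\,z(t)z(t)^T\to|H(t)|^{-1}$ in measure. If $\gamma<\infty$, a further subsequence of $(m_\eps,A_\eps)$ converges weakly to a minimizer of $F^\kappa$.
\end{cor}

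\begin{rem}
A mere bound on $F_\eps$ does not give weak compactness in $L^1$, contrary to \cite[Proposition 4.5]{LSW}. Indeed, $F^{\rm s}$ stays bounded along $A=(1+\delta^{-1}\mathbf 1_{(0,\delta)})\Id$ as $\delta\to0$. We therefore prove equi-integrability of almost minimizers directly.
\end{rem}

\begin{rem}\label{exact}
Exactness can fail for weak convergence, so Theorem \ref{main}(b) cannot be strengthened in this respect. An example with $d=2$ is given at the end of Section \ref{proofs}.
\end{rem}

\section{Conclusion}\label{concl}
The description of transition paths proposed in \cite{LSW} needs neither a sign constraint nor a penalty. In all regimes the optimal mean pays the rate $\Tr H_-$ for resting at a critical point, and the optimal covariance is $\eps|H|^{-1}$ to leading order. Up to normalization, the same rate appears in the $\Gamma$-expansion of the Fisher information by Di Ges\`u and Mariani \cite{DM}.

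The drift matrix itself is not determined by optimality. Every $A$ with $|A|=|H|$ and nondecreasing index is optimal, and so are the weak limits of such drifts. A drift that passes from a higher index to a lower one is never admissible, even if $|A|=|H|$.

For $d\ge2$ and $\gamma\ge2$ we characterize the limiting density by a cell problem and do not have a closed formula. We also do not treat limiting drifts that are singular measures, which lie outside $\cX$.

\section{Proofs of Main Results}\label{proofs}
\subsection{Slowly Varying Drifts}
\begin{lem}\label{slow}
Let $\eps\to0$ along a sequence, and let $(X,Y)$ be pairs for $A=A_\eps$ on a compact interval $I$. Assume that $\int_I\Tr(K+J\Sigma J)\,dt\le C$ and that $X,Y$ are bounded at the endpoints of $I$. Assume also that there are $\hat A=\hat A_\eps$ with
\[
\|A-\hat A\|_{L^1(I)}+\eps\|\hat A'\|_{L^1(I)}\to0 .
\]
Then
\[
\int_I\big(\|\eps X'\|^{1/2}+\|\eps Y'\|^{1/2}+\|J\|\big)\,dt\to0 .
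\]
Consequently, after passing to a subsequence, the following holds for a.e. $t\in I$. Along any further subsequence on which $K(t)$ and $\Sigma(t)$ are bounded, $(A,X,Y)(t)$ is bounded and all its limit points are equilibria.
\end{lem}
\begin{proof}
Let
\[
R=\Tr\big(\tfrac13Y^3+\hat AY^2\big)+C_0(1+\|\hat A\|^2)^{3/2}.
\]
Since $Y\ge0$, for large $C_0$ this is comparable to $(1+\|\hat A\|+\|Y\|)^3$. Its gradient in $Y$ is $b=Y^2+\hat AY+Y\hat A$, and its gradient in $\hat A$ is $O(R)$. Also $\|\eps Y'-b\|\le2\|A-\hat A\|\|Y\|$ and $\|b\|\|Y\|\le CR$. Therefore
\begin{equation}\label{lyap}
\eps(\log R)'\ge\frac{\|b\|^2}R-C\|A-\hat A\|-C\eps\|\hat A'\| .
\end{equation}
By \eqref{Abound}, $\int_IR^{1/3}\le C$. The hypotheses give $\eps\sup\|\hat A\|\to0$, so $\eps\log R\to0$ at both endpoints. Thus $\int_I\|b\|^2/R\to0$. By H\"older's inequality,
\begin{equation}\label{holder}
\int_I\|b\|^{1/2}\le\Big(\int_I\frac{\|b\|^2}R\Big)^{1/4}\Big(\int_IR^{1/3}\Big)^{3/4}\to0 .
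\end{equation}
Since $\int_I\|A-\hat A\|^{1/2}\|Y\|^{1/2}\to0$, we get $\int_I\|\eps Y'\|^{1/2}\to0$. Time reversal gives the same for $X$.

In an eigenbasis of $K$, with eigenvalues $K_i$, we have $(K_i+K_j)J_{ij}=(\eps K')_{ij}$. Fix $\eta>0$. If $K_i+K_j\le\eta|J_{ij}|$, then $|J_{ij}|\le\eta J_{ij}^2/K_j$. Otherwise $\eta J_{ij}^2\le|(\eps K')_{ij}|$. Hence
\begin{equation}\label{Jbound}
\|J\|\le\eta\Tr(J\Sigma J)+C_\eta\|\eps K'\|^{1/2},
\end{equation}
and $\int_I\|J\|\to0$. For the last assertion, take a subsequence along which the integrand tends to zero almost everywhere.
\end{proof}

\subsection{The Liminf Inequality}\label{lower}
Let $F_\eps(m_\eps,A_\eps)\le C$ along a sequence $\eps\to0$. We pass to subsequences freely. Throughout, $(X,Y)$ is the canonical pair of $A_\eps$. We take $\tau=\eps^{2+\gamma}$, or $\tau=\eps^2$ if $\gamma=\infty$. Steps 1--3 do not assume that $A_\eps$ converges.

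\medskip\noindent\emph{Step 1: compactness.}
For small $\eps$, (A-3) gives $\frac U{4\eps}-\frac{\Delta V}2\ge\frac U{8\eps}-C$. So $\eps^{-1}\int\E U(m_\eps+z)\,dt$ and the other three terms of \eqref{Feps} are bounded.

For any $x\in\R^d$ and any centred Gaussian vector $z$,
\begin{equation}\label{anti}
\E U(x+z)\ge c\min\big(1,\dist(x,\EE)^2+\E|z|^2\big).
\end{equation}
To see this, note that $U\ge c\min(1,\dist(\cdot,\EE)^2)$, and let $\sigma^2$ be the top eigenvalue of the covariance. Projecting on its eigenvector shows that $\dist(x+z,\EE)\ge\sigma/(2\#\EE)$ with probability at least $\frac12$. If $\sigma\le\dist(x,\EE)/(4\sqrt d)$, then Chebyshev's inequality gives $\dist(x+z,\EE)\ge\frac12\dist(x,\EE)$ with probability at least $\frac12$. These two bounds imply \eqref{anti}.

By \eqref{anti} and Cauchy--Schwarz, $\int\min(1,\dist(m_\eps,\EE))|m_\eps'|\,dt\le C$. So $m_\eps$ is uniformly bounded and makes a bounded number of passages between neighbourhoods of distinct critical points. It also approaches $\EE$ in measure. We may thus assume that $m_\eps\to m\in BV(0,1;\EE)$ in $L^1$ and a.e., and that $\eps\Sigma\to0$ a.e.

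For a suitable cut-off function $\chi$ we have $\Delta V\le\chi\Delta V+CU$. Hence $\limsup\int\E\Delta V(m_\eps+z)\,dt\le\int\Tr H(t)\,dt$. Put
\[
e_\eps=\Big(\frac\eps4|m_\eps'|^2+\frac1{4\eps}\E U(m_\eps+z)+\frac14\Tr(K+J\Sigma J)+\eps^\gamma\|A_\eps'\|^2\Big)\mathbf 1_{(\tau,1-\tau)} .
\]
By Lemma \ref{entropy}(i), we may assume that $e_\eps\,dt$ converges weakly to a finite measure $\pi$ on $[0,1]$, and
\begin{equation}\label{pi}
\liminf F_\eps(m_\eps,A_\eps)\ge\pi([0,1])-\frac12\int_0^1\Tr H(t)\,dt .
\end{equation}

By Lemma \ref{pair}(iii) and Helly's theorem, we may assume that $\theta$ converges pointwise to a nondecreasing function $k$. The function
\[
h_\eps=e_\eps+\min(\Tr\Sigma,\eps^{-1})+\theta'
\]
is bounded in $L^1$. Suppose that $h_\eps(t)$ is bounded along a subsequence. Then so are $K,\Sigma,J,A_\eps,X,Y$ at $t$, and $\eps\theta'(t)\to0$. So $k(t)$ is an integer, and the limit points of $(X,Y)(t)$ lie in $\cM_{k(t)}$. By Fatou's lemma this applies to a.e. $t$, so we may regard $k$ as an element of $\mathcal I$.

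\medskip\noindent\emph{Step 2: jumps.}
Solve $\eps L'=-JL$ with $L(\frac12)=\Sigma(\frac12)^{1/2}$. Then $LL^T=\Sigma$. For $\xi\sim N(0,\Id)$, the $H^1_{\rm loc}$ path $x_\xi=m_\eps+\sqrt\eps L\xi$ has the same one-time marginals as $m_\eps+z$. Moreover
\[
\eps\E|x_\xi'|^2=\eps|m_\eps'|^2+\Tr(J\Sigma J).
\]
Since $\frac\eps4|x'|^2+\frac1{4\eps}U(x)\ge\frac12|\nabla V(x)||x'|$, we obtain for $\tau\le t_1<t_2\le1-\tau$
\[
\int_{t_1}^{t_2}\big(e_\eps-\tfrac14\Tr K\big)\,dt\ge\E\,\Phi(x_\xi(t_1),x_\xi(t_2)).
\]
For a.e. $t$ we have $x_\xi(t)\to m(t)$. Also $x_\xi(\tau)\to x_-$ and $x_\xi(1-\tau)\to x_+$. Indeed, by Cauchy--Schwarz and Lemma \ref{entropy}(i), the mean square distances are at most $C\tau/\eps$. Applying Fatou's lemma and then shrinking the interval gives
\begin{equation}\label{atoms}
\pi(\{t\})\ge\Phi(m(t^-),m(t^+))\quad\text{for all }t\in[0,1].
\end{equation}
The term $\Tr K$ in $e_\eps$ was not used here.

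\medskip\noindent\emph{Step 3: localization.}
Fix $t_0\in(0,1)$ at which $\pi$ has a finite derivative $\pi'(t_0)$, and near which $m\equiv y$ and $k$ are constant. Almost every point qualifies. Write $H=H_y$ and $I=[t_0-r,t_0+r]$.

For a.e. small $r$ we have $\pi(\partial I)=0$. By Fatou's lemma we may also assume that $h_\eps$ is bounded at both endpoints of $I$, along a subsequence depending on $r$. By monotonicity, $\theta\to k$ uniformly on $I$.

Let $\rho^2=\E|x_\xi-y|^2$. Then $\eps|\rho'|^2\le4e_\eps$. By \eqref{anti}, $\rho^2\le C\eps e_\eps$ wherever $\rho\le\rho_0$, for a fixed small $\rho_0$. So $\min(\rho,\rho_0)^2$ has variation at most $C\int_Ie_\eps$ on $I$. As $\rho\to0$ a.e. on $I$, we get $\sup_I\rho^2\le Cr$ for small $\eps$, with $C$ depending on $t_0$.

On the event $|\xi|\le r^{-1/4}$ we thus have $|x_\xi-y|\le Cr^{1/4}$. Hence $U(x_\xi)\ge(1-o_r(1))|H(x_\xi-y)|^2$ there. This event is rotation invariant, so the cross term has mean zero on it, and
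\[
\eps^{-1}\E U(x_\xi)\ge(1-o_r(1))\Tr(H^2\Sigma).
\]
Consequently
\begin{equation}\label{local}
\pi(I)\ge(1-o_r(1))\limsup_{\eps\to0}\int_I\big(\ell_H+\eps^\gamma\|A_\eps'\|^2\big)\,dt .
\end{equation}

\medskip\noindent\emph{Step 4: strong convergence.}
Let $A_\eps\to A$ in $L^1$ and a.e. Lemma \ref{slow} applies on $I$, with $\hat A_\eps$ smooth and tending to $A$ sufficiently slowly. By \eqref{local} and Fatou's lemma, $\liminf\ell_H(t)<\infty$ for a.e. $t\in I$. Along a subsequence attaining this lower limit, $K(t)$ and $\Sigma(t)$ are bounded. Therefore
\[
A(t)\in\cO_k,\qquad \liminf\ell_H(t)=g(H,A(t))+\tfrac12\Tr H .
\]
Fatou's lemma, \eqref{local} and differentiation give $\pi'\ge g(H,A)+\frac12\Tr H$ a.e. Together with \eqref{pi} and \eqref{atoms}, this proves the liminf inequality in Theorem \ref{main}(a).

\medskip\noindent\emph{Step 5: convergence in distributions.}
Let $A_\eps\to A\in L^1$ in distributions. Since $\|A_\eps\|\le8e_\eps$ near $I$ and $\pi(\partial I)=0$, we have $\int_IA_\eps\to\int_IA$. Let $\phi(B)=\Lambda:B+\beta$ be an affine minorant of $f_k^\kappa(H,\cdot)+\frac12\Tr H$. We claim that
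\begin{equation}\label{claim}
\limsup_{\eps\to0}\int_I\big(\ell_H+\eps^\gamma\|A_\eps'\|^2\big)\,dt\ge\int_I\phi(A)\,dt .
\end{equation}
Granting this, let $r\to0$ at a Lebesgue point $t_0$ of $A$, and take the supremum over $\phi$. We obtain $\pi'(t_0)\ge f_k^\kappa(H,A(t_0))+\frac12\Tr H$. With \eqref{pi} and \eqref{atoms}, this is the liminf inequality in Theorem \ref{main}(b).

\smallskip\emph{Proof of \eqref{claim} for $\gamma<2$.}
We have $\eps\|A_\eps'\|_{L^1}\le C\eps^{1-\gamma/2}$, so Lemma \ref{slow} applies with $\hat A=A_\eps$. In the inequality $\phi\le g+\frac12\Tr H$ on $\cO_k$, send one eigenvalue to $\pm\infty$. This shows that $4\Lambda\le\Id$ if $k<d$, and that $4\Lambda\ge-\Id$ if $k>0$.

If $k=0$, then $Y\le2\theta K$ with $\theta\to0$ uniformly. If $k=d$, then $X\le2(d-\theta)K$ with $d-\theta\to0$ uniformly. In all cases, therefore, $\Lambda:\frac12(X-Y)\le(\frac14+o(1))\Tr K$ uniformly on $I$. For fixed $\eta>0$ and small $\eps$ it follows that
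\[
u_\eps:=\tfrac14\Tr\big((1+\eta)K+H^2\Sigma\big)-\phi(A_\eps-J)\ge\tfrac\eta8\Tr K+\tfrac14\Tr(H^2\Sigma)-\beta .
\]
If $\liminf u_\eps(t)<\infty$, then $K(t)$ and $\Sigma(t)$ are bounded along a subsequence attaining the lower limit. For a.e. such $t$, the limit points are equilibria of index $k$. Thus $\liminf u_\eps\ge0$ a.e., and Fatou's lemma gives $\liminf\int_Iu_\eps\ge0$. Since $\int_I\|J\|\to0$ and $\int_I\Tr K\le C$, letting $\eta\to0$ proves \eqref{claim}.

\smallskip\emph{Proof of \eqref{claim} for $\gamma\ge2$.}
We turn the trajectory on $I=[t_1,t_2]$ into a cell. By Steps 1 and 3, we may assume that $(A_\eps,X,Y)(t_i)$ converges to a point of $\cS\times\cM_k$ for $i=1,2$.

Let $\tilde X(t_1)$ be $X(t_1)$ with its $k$ smallest eigenvalues replaced by zero. Let $\tilde Y(t_2)$ be $Y(t_2)$ with its $d-k$ smallest eigenvalues replaced by zero. Both changes tend to zero. Solve \eqref{ric} on $I$ with these data and the same $A_\eps$. By Lemma \ref{pair}(i), $0\le\tilde X\le X$ and $0\le\tilde Y\le Y$, and the ranks remain $d-k$ and $k$. By Lemma \ref{pair}(ii),
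\begin{equation}\label{det}
\eps\Big(\log\frac{\det(\tilde X+Y)}{\det(X+Y)}\Big)'=\Tr(X-\tilde X)\ge0 .
\end{equation}
The ratio of determinants is $1-o(1)$ at $t_1$, hence on all of $I$. The eigenvalues of $(X+Y)^{-1}(\tilde X+Y)$ lie in $(0,1]$, so each of them is $1-o(1)$. Time reversal gives the same for $\tilde Y$. Hence, for some $\delta\to0$,
\[
0\le X-\tilde X\le\delta K,\qquad0\le Y-\tilde Y\le\delta K\qquad\text{on }I.
\]

It follows that $(\tilde X,\tilde Y)$ takes values in $\cM_k$, that $(1-\delta)K\le\tilde K\le K$, and that $-\delta K\le\tilde J-J\le\delta K$. The last bound gives $\Tr((\tilde J-J)\Sigma(\tilde J-J))\le\delta^2\Tr K$. Therefore $\tilde\ell_H\le(1+C\delta)\ell_H$.

Now pass to the time variable $t/\eps$. By Lemma \ref{control}, we can join the final state of $(A_\eps,\tilde X,\tilde Y)$ to its initial state in bounded time and at bounded cost. The result is a cell of index $k$. For this cell, $\phi(\av A)\le\av{\tilde\ell_H+\kappa\|A'\|^2}$. Multiplying by $\eps$ times the period gives
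\[
\int_I\phi(A_\eps)\,dt\le(1+C\delta)\int_I\big(\ell_H+\kappa\eps^2\|A_\eps'\|^2\big)\,dt+O(\eps).
\]
As $\kappa\eps^2\le\eps^\gamma$, this proves \eqref{claim}. \qed

\subsection{The Limsup Inequality}
Fix $m\in BV(0,1;\EE)$. We first dispose of the mean.

\begin{lem}\label{mean}
Suppose that $A_\eps\in H^1$ has a pair on $[0,1]$ with $c\sqrt\eps\,\Id\le K\le C\Id$ and $\int_0^1\Tr\Sigma\,dt\le C$. Then there are $m_\eps\to m$ with
\[
F_\eps(m_\eps,A_\eps)\le E(m)+\int_0^1\big(\ell_{H(t)}-\tfrac12\Tr H(t)\big)\,dt+\eps^\gamma\|A_\eps\|_{H^1}^2+o(1).
\]
\end{lem}
\begin{proof}
Replace each jump of $m$, including those at $0$ and $1$, by an almost optimal curve for $\Phi$. Traverse it with speed $\eps^{-1}\sqrt{U+\delta}$. For given $\eta>0$ and small $\delta$, this yields a bounded $m_\eps$ that equals $m$ outside layers of total length $O(\eps)$ and satisfies
\[
\int_0^1\Big(\frac\eps4|m_\eps'|^2+\frac{U(m_\eps)}{4\eps}\Big)dt\le E(m)+\eta .
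\]
By Lemma \ref{entropy}(ii), the covariance of $z(t)$ is at most $\eps\Sigma\le C\sqrt\eps\,\Id$. By continuity and (A-3), $\E U(x+z)-U(x)$ and $\E\Delta V(x+z)-\Delta V(x)$ tend to zero uniformly for bounded $x$. Similarly, $\E U(y+z)\le(1+o(1))\eps\Tr(H_y^2\Sigma)$ for $y\in\EE$.

Use the first estimate for $U$ in the layers and the second outside them. Bound the entropy by Lemma \ref{entropy}(ii), whose boundary term is $O(\eps\log\eps^{-1})$. A diagonal argument removes $\eta$.
\end{proof}

\begin{lem}\label{step}
Let $A$ be a step function with invertible values and nondecreasing index, and let $\eta>0$. There are $B\in H^1$, independent of $\eps$, and $m_\eps\to m$ such that, for every $\gamma$,
\[
\|B-A\|_{L^1}\le\eta,\qquad\limsup F_\eps(m_\eps,B)\le F^{\rm s}(m,A)+\eta .
\]
If $A\ge a\Id$, one can take $B\ge a\Id$.
\end{lem}
\begin{proof}
Join consecutive values of $A$ by paths of two kinds. Within $\cO_k$, use piecewise linear paths; if $A\ge a\Id$, use straight segments. To pass from $\Id-2\Pi_k$ to $\Id-2\Pi_{k+1}$, let the $(k+1)$st diagonal entry be $-\operatorname{sgn}(s)|s|^{2/3}$ for $s\in[-1,1]$. These paths lie in $H^1$, and $g$ is integrable along them. Inserting them in short enough windows gives $B$ with $\|B-A\|_{L^1}\le\eta$ and $F^{\rm s}(m,B)\le F^{\rm s}(m,A)+\eta$.

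Let $Z$ be the finite set where $B$ is singular. Put $\varrho=\dist(\cdot,Z)^{2/3}$, or $\varrho=1$ if $Z$ is empty. The crossing entry is decreasing, with derivative bounded away from zero. Hence, for small $\eps$,
\[
B^2-\eps B'\ge c(\varrho^2+\eps)\Id .
\]
Take the pair with $X(0)=Y(1)=M\Id$, where $M=2\sup\|B\|$. It is bounded, and $P(1),Q(0)\ge0$.

We use the following comparison. If $P^2-\eps P'\ge(p^2-\eps p')\Id$ for a scalar function $p$, then $D=P-p\Id$ satisfies $\eps D'\le ND+DN$ with $N=\frac12(P+p\Id)$. So $D\ge0$ propagates backwards in time. Taking $p=0$ shows that $P\ge0$. Taking $p(s)=n\tanh(n(t+h-s)/\eps)$ shows that
\[
P(t)\ge n\tanh(nh/\eps)\,\Id\quad\text{if }B^2-\eps B'\ge n^2\Id\text{ on }[t,t+h].
\]
The same statements hold for $Q$, with $[t-h,t]$ in place of $[t,t+h]$.

Fix a small $h>0$. For every $t$, one of these two intervals lies in $[0,1]$ and has $\varrho\ge c\varrho(t)$ on it. Therefore
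\[
2K=P+Q\ge c(\varrho+\sqrt\eps)\Id .
\]
In particular $\ell_{H(t)}\le C/\varrho$, which is integrable. By Lemma \ref{slow} with $\hat A=B$, we have $\ell_{H(t)}\to g(H(t),B)+\frac12\Tr H(t)$ in measure. Dominated convergence and Lemma \ref{mean} finish the proof, since $\eps^\gamma\|B\|_{H^1}^2\to0$.
\end{proof}

\begin{lem}\label{fast}
Let $\gamma\ge2$. Let $I_1,\dots,I_n$ be consecutive intervals that partition $[0,1]$, with $m\equiv y_j$ on $I_j$. Let $\omega_j=(A_j,X_j,Y_j)$ be cells with nondecreasing indices $k_j$. Then there are $m_\eps\to m$ and uniformly bounded $A_\eps$ such that
\[
\limsup F_\eps(m_\eps,A_\eps)\le E(m)+\sum_j|I_j|\,\cC^\kappa_{H_{y_j}}(\omega_j).
\]
On $I_j$, outside a set of measure $O(\eps)$, $A_\eps$ is a translate of $A_j(\cdot/\eps)$.
\end{lem}
\begin{proof}
We build one block for each $j$, in the time variable $t/\eps$. Start at the state $(0,2(\Id-\Pi_{k_j}),2\Pi_{k_j})$, join it to $\omega_j$ by Lemma \ref{control}, run through whole periods, and return to the starting state. Choose the number of periods so that the block ends within $O(\eps)$ of the right endpoint of $I_j$. Cut the last block off at $t=1$.

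Concatenation gives $A_\eps\in H^1$ and a piecewise solution $(X,Y)$ of \eqref{ric} with $c\Id\le K\le C\Id$. At the junctions, $X$ can only jump downwards and $Y$ can only jump upwards.

Let $\hat X,\hat Y$ be the continuous solutions with $\hat X(0)=X(0)$ and $\hat Y(1)=Y(1)$. By Lemma \ref{pair}(i) they are bounded, with $\hat X\ge X$ and $\hat Y\ge Y$. On each block, the identity \eqref{det} applied to $X\le\hat X$ gives $\int\Tr(\hat X-X)\,dt=O(\eps)$. The same holds for $\hat Y-Y$. So the integrals of $\ell_{H(t)}$ for $(\hat X,\hat Y)$ and for $(X,Y)$ differ by $O(\eps)$. Finally,
\[
\eps^\gamma\|A_\eps\|_{H^1}^2\to\kappa\sum_j|I_j|\av{\|A_j'\|^2}.
\]
Apply Lemma \ref{mean} to $(\hat X,\hat Y)$.
\end{proof}

\subsection{Proof of Main Results}
\begin{proof}[Proof of Theorem \ref{main}]
The liminf inequalities were proved in Section \ref{lower}. It remains to construct recovery sequences.

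(a) Let $F^{\rm s}(m,A)<\infty$. Consider one of the finitely many intervals on which $m$ and $k$ are constant. Replace $A$ by a fixed element of $\cO_k$ wherever it leaves a large compact subset of $\cO_k$. Then approximate in measure by step functions with values in a compact subset of $\cO_k$. This approximates $A$ in $L^1$ and also approximates $\int g$. Lemma \ref{step} and a diagonal argument give an exact recovery sequence.

(b) Let $F^\kappa(m,A)<\infty$ and $0<\eta\le1$. Choose $k\in\mathcal I$ that is optimal up to $\eta$. Consider an interval $I$ on which $m$ and $k$ are constant, and write $f=f_k^\kappa(H,\cdot)$ and $\cC=\cC_H^\kappa$. We claim that there are cells $\omega_j=(A_j,X_j,Y_j)$ of index $k$, $j\in\mathbb N$, and measurable weights $p_j\ge0$, such that a.e. on $I$
\begin{equation}\label{mix}
\sum_jp_j=1,\qquad\sum_jp_j\av{A_j}=A,\qquad\sum_jp_j\,\cC(\omega_j)\le f(A)+\eta .
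\end{equation}

By Proposition \ref{cells}(ii), the domain of $f$ is open, so $f$ is continuous on it. Cover the domain by countably many simplices on each of which $f$ oscillates by less than $\eta/2$. For a vertex $v$, the point $(v,f(v)+\eta/2)$ is interior to the epigraph of $f$. That epigraph is the closed convex hull of the points $(\av{A_\omega},s)$ with $s\ge\cC(\omega)$, where $\omega$ runs over the cells of index $k$ and $A_\omega$ is the drift of $\omega$. In finite dimensions a convex set and its closure have the same interior. So $(v,f(v)+\eta/2)$ is a finite convex combination of such points. Barycentric coordinates now give \eqref{mix}.

By \eqref{Abound}, $\av{\|A_j\|}\le C(1+\cC(\omega_j))$. Hence $\sum_jp_j\av{\|A_j\|}$ is integrable, with a bound independent of $\eta$.

Given $n$, cut each $I$ into $n$ equal intervals $I'$. Cut each $I'$ into pieces of length $\int_{I'}p_j$ carrying $\omega_j$, for $j\le n$, and a remainder carrying the constant cell $\Id-2\Pi_k$. If $\gamma\ge2$, apply Lemma \ref{fast}. If $\gamma<2$, all cells are constant, and we apply Lemma \ref{step} with error $1/n$. We obtain $(m_\eps^n,A_\eps^n)$ with the following properties, where $o(1)$ refers to $\eps\to0$ followed by $n\to\infty$:
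\[
F_\eps(m_\eps^n,A_\eps^n)\le F^\kappa(m,A)+2\eta+o(1),\qquad\sup_t\Big\|\int_0^t(A_\eps^n-A)\,ds\Big\|=o(1),
\]
\[
\int_0^1(\|A_\eps^n\|-M)_+\,dt\le\sum_I\sum_j\Big(\int_Ip_j\Big)\av{(\|A_j\|-M)_+}+o(1),\qquad M=0,1,2,\dots
\]
The double sum tends to zero as $M\to\infty$, by dominated convergence. Let $n=n(\eps)\to\infty$ slowly. The resulting drifts are equi-integrable and their primitives converge, so they converge weakly in $L^1$ to $A$. This proves the limsup inequality.

The $L^1$ bound is uniform in $\eta$, and the primitives converge uniformly. A further diagonal argument with $\eta\to0$ therefore gives an exact weak$^*$ recovery sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{false}]
Part (i) follows from Proposition \ref{cells}(ii), (iii) and time reversal. A strong recovery sequence serves for all three notions of convergence.

The first claim of (ii) follows by taking $k\equiv1$. For the second, let $m\equiv y$ and $H=H_y$, and take $\lambda B$ as in Proposition \ref{cells}(iv). Let $A=\lambda B$ on $(0,\delta)$ and $A=|H|$ on $(\delta,1)$. We measure costs in excess of $E(m)+\Tr H_-$. By Proposition \ref{cells}(i), any $k$ that does not vanish on $(0,\delta)$ has excess at least $c(1-\delta)$. Among the remaining $k$, the best is $k\equiv0$. Its excess is $\delta(f_0^\kappa(H,\lambda B)-\Tr H_-)$, which is infinite for $\kappa=\infty$. For small $\delta$ we get $F^0<F^1<F^\infty$ at $(m,A)$.

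Finally, let $A=-\Id$ on $(0,\frac12)$ and $A=\Id$ on $(\frac12,1)$. Then $F^{\rm s}$ is infinite while \eqref{conj} is finite. At $A=0$, \eqref{conj} is infinite, while $F^\kappa$ is finite for $d\ge2$. So the limit differs from \eqref{conj} in every case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{positive}]
The strong recovery sequence for $A\ge a\Id$ can be chosen in $\cX_a$, by Lemma \ref{step}. For $d=1$, the liminf inequality is contained in Corollary \ref{false}(i). Let $\gamma<2$ and $A_\eps\ge a\Id$. The limiting equilibria in Step 5 are then positive definite, so $k\equiv0$. Since $f_0^\infty=g$ on $\cO_0$, Step 5 gives the lower bound \eqref{conj}.

For $\gamma\ge2$, take $m\equiv y$ and the cell $\omega=(A,X,Y)$ of Proposition \ref{cells}(v). For small $a$, the drifts $A(\cdot/\eps)$ are at least $a\Id$, and they converge weakly to $\av A$. Lemma \ref{mean}, applied to the periodic pair, gives
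\[
\limsup F_\eps\le E(m)+\cC^1_{H_y}(\omega)<E(m)+g(H_y,\av A).
\]
This violates the liminf inequality for \eqref{conj}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minima}]
Let $y$ minimize $\Tr(H_y)_-$ among the values of $m$. The triangle inequality for $\Phi$ gives $E(m)+\int\Tr H(t)_-\,dt\ge I_*$. Constant pairs $(y,|H_y|)$ show, with Proposition \ref{cells}(i), that $\min F^\kappa=I_*$. Hence $\limsup\inf F_\eps\le I_*$.

Now take any sequence with $\limsup F_\eps\le I_*$, and run Steps 1--3 of Section \ref{lower}. Put
\[
\psi=\min\big(\|K-|H(t)|\|,\ \|K-|H(t)|\|^2\big).
\]
By \eqref{ell}, $\ell_{H(t)}\ge\frac12\Tr|H(t)|+c\psi$. Also $\psi\le\Tr K+C$. Let $\sigma$ be a weak limit of the measures $\psi\mathbf 1_{(\tau,1-\tau)}\,dt$, so that $\sigma\le4\pi+C\,dt$. Step 2 and \eqref{local} give
\[
\pi(\{t\})\ge\Phi(m(t^-),m(t^+))+\tfrac14\sigma(\{t\}),\qquad\pi'\ge\tfrac12\Tr|H|+c\sigma'\quad\text{a.e.}
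\]
By \eqref{pi}, $\liminf F_\eps\ge E(m)+\int\Tr H_-\,dt\ge I_*$. So equality holds throughout, and $\inf F_\eps\to I_*$. Moreover $\pi$ has no singular continuous part, and $\sigma=0$.

Thus $\int_\tau^{1-\tau}\|K-|H(t)|\|\,dt\to0$, which gives the convergence of the covariance. By \eqref{Abound} and Cauchy--Schwarz, $A_\eps\mathbf 1_{(\tau,1-\tau)}$ is equi-integrable. If $\gamma<\infty$, then $\sup\|A_\eps\|\le C\eps^{-\gamma/2}$, so the two boundary layers vanish in $L^1$. The Dunford--Pettis theorem and Theorem \ref{main}(b) conclude the proof.
\end{proof}

\begin{proof}[Proof of Remark \ref{exact}]
Let $d=2$, $\gamma<2$ and $m\equiv y$, where $H_y^2=\diag(h_1^2,h_2^2)$ with $0<h_1<h_2$. Write $H=H_y$ and put $4\Lambda=\diag(1,1-\delta)$. A matrix in $\cO_1$ has the form $B=b_1uu^T-b_2vv^T$, with $b_i>0$ and $u,v$ orthonormal. With $s=u_2^2$,
\[
4\big(g(H,B)+\tfrac12\Tr H-\Lambda:B\big)=b_1\delta s+\frac{|Hu|^2}{b_1}+b_2\big(2-\delta(1-s)\big)+\frac{|Hv|^2}{b_2}.
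\]
This is at least
\[
2\sqrt\delta\,h_2s+2\sqrt{\big(2-\delta(1-s)\big)\big(h_1^2+(h_2^2-h_1^2)(1-s)\big)} ,
\]
with equality possible at $s=1$. For small $\delta$ this bound is minimal only at $s=1$. So $g+\frac12\Tr H$ has an affine minorant $\phi$ of slope $\Lambda$ on $\cO_1$ that touches it only at $B^*=\diag(-h_1/\sqrt2,\,h_2/\sqrt\delta)$.

Mix $B^*$ with $\diag(M,-1)$, giving the latter the weight $\beta/M$, and let $M\to\infty$. This shows that $f_1^\infty+\frac12\Tr H=\phi$ at $A=B^*+\diag(\beta,0)$. For small $\beta>0$ the matrix $A$ is indefinite, which forces $k\equiv1$.

Suppose that $A_\eps$ is an exact weak recovery sequence for this constant $A$. Let $\chi\ge0$ be continuous with compact support in $\cS\setminus\{B^*\}$. Then $g+\frac12\Tr H\ge\phi+c\chi$ on $\cO_1$. So the Fatou argument of Step 5 still works with $c\chi(A_\eps)$ subtracted from $u_\eps$. It gives $\pi'\ge\phi(A)+c\chi_\infty$, where $\chi_\infty$ is a weak limit of $\chi(A_\eps)$. Exactness forces $\chi_\infty=0$. Hence $A_\eps\to B^*$ in measure, and so in $L^1$ by equi-integrability. This contradicts $A\ne B^*$.
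\end{proof}

\appendix
\section{Controllability of the Riccati System}
\begin{lem}\label{control}
Given two points of $\cS\times\cM_k$, there are neighbourhoods of them in $\cS\times\cM_k$ and a time $T>0$ with the following property. Any point of the first neighbourhood can be joined to any point of the second, in time $T$, by a solution $(A,X,Y)$ of \eqref{ric} with $\eps=1$. Along these solutions, $A,A',X,Y,\Sigma$ are uniformly bounded.
\end{lem}
\begin{proof}
Denote the endpoints by $(A_i,X_i,Y_i)$, $i=0,1$. The group $GL^+(d)$ acts transitively on the manifold $\cM_k$ by $(X,Y)\mapsto(GXG^T,GYG^T)$. Choose $G$ that maps $(X_0,Y_0)$ to $(X_1,Y_1)$.

Consider the map $(P_1,P_2)\mapsto P_2P_1$ on positive definite matrices. It is a submersion at $(D,\Id)$ if $D$ is diagonal with distinct entries. Indeed, its derivative is $(S_1,S_2)\mapsto S_1+S_2D$, and the antisymmetric part $\frac12(S_2D-DS_2)$ is arbitrary. So the products of positive definite matrices form an open subgroup of $GL^+(d)$, and hence the whole group (cf.\ \cite{B}). Factorizing $GD^{-1}$, we find $n$ and $B^*\in\cS^n$ at which the map $B\mapsto e^{B_n}\cdots e^{B_1}$ is a submersion with value $G$.

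Let $\beta_1,\dots,\beta_n$ be smooth functions of integral one, with disjoint supports arranged in this order in $(0,1)$. Use the control
\[
A(Tu)=T^{-1}\sum_j\beta_j(u)B_j+(1-u)A_0+uA_1,\qquad0\le u\le1 .
\]
In the variable $u$, the system \eqref{ric} is smooth in all parameters near $T=0$, and it preserves $\cM_k$. At $T=0$, its endpoint is the image of $(X_0,Y_0)$ under $e^{B_n}\cdots e^{B_1}$. As a function of $B$, this is a submersion into $\cM_k$ at $B^*$. The implicit function theorem gives $B$ as a smooth function of $T$ and of the two endpoints. Fix a small $T>0$.
\end{proof}

\section{Proof of Proposition \ref{cells}}\label{appB}
We begin with a family of cells for $d\ge2$. In the first two coordinates let
\[
\sigma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\sigma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad u(s)=(1+r\cos s,\ r\sin s),\qquad0\le r\le1 .
\]
With $\rho=\sqrt{1+|u|^2}$, put
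\[
K_r=\rho\Id+u_1\sigma_1+u_2\sigma_2,\qquad J_r=\frac{u_1'\sigma_1+u_2'\sigma_2}{2\rho}.
\]
Extend $K_r$ by the identity and $J_r$ by zero in the other coordinates. Then $K_r'=J_rK_r+K_rJ_r$, $K_r\ge\frac15\Id$ and $\|J_r\|\le r$. Averaging over the circle gives
\begin{equation}\label{hol}
\av{J_r}=-\Big(\frac{r^2}{8\sqrt2}+O(r^3)\Big)\sigma_2,\qquad\av{K_r^{\pm1}}=K_0^{\pm1}+O(r^2).
\end{equation}
For $\lambda>0$ and $w\ne0$, the following is a cell of index $0$:
\begin{equation}\label{example}
A(s)=\lambda K_r(ws)+wJ_r(ws),\qquad X(s)=2\lambda K_r(ws),\qquad Y=0 .
\end{equation}
Its orthogonal conjugates are also cells of index $0$.

\medskip(i) The inequalities follow from \eqref{ell} and the definitions. The constant cell $|H|$ gives equality for $k=0$. Suppose that equality holds for some $k\ge1$. Then there are convex combinations of cells of index $k$ whose means tend to $|H|$ and whose costs tend to $\Tr H_-$. By \eqref{ell} and \eqref{Abound}, the averages of $\|K-|H|\|$ and of $\|J\|$ over these combinations tend to zero. Since $A=J+K-Y$, so does the average of $Y$. But $\Tr(\Sigma Y)=2k$ implies $\Tr Y\ge2\lambda_{\min}(K)$, a contradiction.

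\medskip(ii), (iii) Let $0<k<d$. The convex hull of $\cO_k$ is an open convex cone. Averaging diagonal matrices over permutations shows that it contains $\Id$ and $-\Id$. Hence it is all of $\cS$.

On $\cO_0$ the function $g(H,\cdot)$ is convex, and it tends to infinity at the boundary. This settles the case $k=0$, $\kappa=\infty$.

For any cell of index $0$ we have $A=J+K$ and $\av{\Tr J}=0$. So $\av{\Tr K}=\Tr\av A>0$. By Jensen's inequality the cost is at least $c/\Tr\av A-C$, and for $d=1$ it is at least $g(H,\av A)$. Hence $f_0^\kappa$ is infinite on $\{\Tr A\le0\}$, and (iii) follows.

For $d\ge2$, fix a small $r>0$ and let $\lambda\to0$ in \eqref{example}. By \eqref{hol}, the closed convex hull of the means contains all real multiples of all conjugates of $\sigma_2$. It therefore contains all traceless matrices. It also contains all positive multiples of $\Id$. So the convex hull itself contains $\{\Tr A>0\}$. The case $k=d$ follows by time reversal.

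\medskip(iv) By the proof of (ii), $B$ is a convex combination of means of cells of index $0$. If $\omega$ is a cell, so is $\lambda\omega(\lambda\,\cdot)$. Hence $f_0^0(H,\lambda B)\le C\lambda$ for $\lambda\ge1$.

Now take any cell of index $0$, with cost $\cC=\cC_H^1(\omega)$. Average \eqref{lyap} and its time reversal over a period, with $\eps=1$ and $\hat A=A$. As in \eqref{holder},
\[
\av{\|K'\|^{1/2}}\le C\av{\|A'\|}^{1/4}(1+\cC)^{3/4}\le C(1+\cC)^{7/8}.
\]
By \eqref{Jbound}, $\av{\|J\|}\le\eta\,\cC+C_\eta$ for every $\eta>0$. Since $A\ge J$, every unit vector $e$ satisfies $-e^T\av Ae\le\eta\,\cC+C_\eta$. This affine bound passes to $f_0^1$. Choosing $e$ with $e^TBe<0$ gives $f_0^1(H,\lambda B)/\lambda\to\infty$. Finiteness follows from (ii).

\medskip(v) Choose orthonormal coordinates in which $(H^2)_{12}\ne0$. In \eqref{example} take $w=\pm\lambda/(10r)$, so that $A\ge\frac\lambda{10}\Id$. For fixed $r$, as $\lambda\to0$,
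\[
4\lambda\big(g(H,\av A)-\cC^1_H(\omega)\big)\to H^2:\Big[\Big(\av{K_r}\pm\frac{\av{J_r}}{10r}\Big)^{-1}-\av{K_r^{-1}}\Big].
\]
Since $K_0^{-1}\sigma_2K_0^{-1}=\sigma_2$, \eqref{hol} shows that the right side equals
\[
\pm\frac r{40\sqrt2}(H^2)_{12}+O(r^2).
\]
Choose the sign that makes the leading term positive, then $r$ small, and then $\lambda$ small. \qed

\end{document}
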